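\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\trS}[1]{\langle #1\rangle_S}
\begin{document}

\begin{center}
{\Large\bf Relations at All Orders in Chiral Perturbation Theory}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Relations between observables in which the low-energy constants cancel are
extended from order $p^6$ to every order of three-flavour Chiral Perturbation
Theory. For meson-meson scattering in all channels they follow from eight
identities, and we prove that from order $p^8$ on there are no others. The
list is also completed for masses, decay constants and form factors, and new
relations are given for $K_{\ell4}$ and $\eta\to3\pi$. Exactly four of the twelve
known $\pi\pi$ and $\pi K$ threshold relations survive at order $p^8$.
\end{abstract}

\section{Introduction}

Chiral Perturbation Theory (ChPT) \cite{GL} describes low-energy QCD with a
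number of low-energy constants (LECs) that grows quickly with the order. The
Lagrangian is known at orders $p^6$ \cite{BCE} and $p^8$ \cite{BHW}, and
three-loop results have begun to appear \cite{threeloop}. At these orders a
test of the theory needs combinations of observables from which the LECs drop
out.

Bijnens and Jemos \cite{BJ} found 35 such relations among 76 observables at
order $p^6$ by comparing explicit calculations. The $\pi\pi$--$\pi K$ case was also
studied in \cite{KM}. Beyond that order, operators have been counted and matched
to amplitudes with degenerate or massless mesons \cite{BHW,soft}. The general
form of all octet amplitudes through order $p^6$, with independent polynomial
coefficients, is given in \cite{ZN}. We know of no list of relations at order
$p^8$ or higher, nor of one at order $p^6$ for scattering in the $KK$ and $\eta$
channels.

Here we derive the relations at arbitrary order $p^{2n}$, for unequal quark
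masses, without using an operator basis. That they hold follows from counting
insertions of the quark mass matrix. This idea goes back to Gell-Mann and Okubo
and is used for higher-order sum rules in heavy meson decays \cite{flavour}.
That they are complete is shown by constructing operators which produce every
remaining contribution.

Sect.~\ref{mm} contains the main result, the classification for meson-meson
scattering. Sect.~\ref{pipiK} applies it to $\pi\pi$ and $\pi K$ threshold parameters.
$K_{\ell4}$ and $\eta\to3\pi$ are treated in Sects.~\ref{Kl4} and \ref{eta}, form factors,
masses and decay constants in Sect.~\ref{FF}, and their independence of
$\pi\pi$ and $\pi K$ scattering in Sect.~\ref{mixed}. The flavour traces are
collected in the appendix.

\section{Notation}
\label{not}

We write $[A]_n$ for the tree-level part of $A$ that is linear in the LECs of
the order $p^{2n}$ Lagrangian $\mathcal L_{2n}$. A relation at order $p^{2n}$ is a linear
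identity between such parts, valid for all values of the LECs. Its
coefficients may depend on the masses. In the formulas below the brackets are
understood unless we quote data or lowest-order amplitudes.

Except in Sect.~\ref{eta}, $\chi=\mathrm{diag}(x,x,z)$ with $0<x<z$ fixed. At lowest
order $M_\pi^2=x$ and $M_K^2=w\equiv(x+z)/2$. We put $\rho=M_K/M_\pi$,
$S=\mathrm{diag}(0,0,1)$ and $\trS{X}=\tr{SX}$, where $\tr{\cdot}$ is the flavour trace.

Besides the standard blocks $u_\mu,\chi_\pm,f_\pm^{\mu\nu}$ \cite{BCE} we need
\begin{equation}
Y=\chi_+-\frac{x\tr{\chi_+}}{2x+z},\qquad
N=Y\Big(\chi_+-\frac{z\tr{\chi_+}}{2x+z}\Big),\qquad \zeta=\tr{i\chi_-},
\end{equation}
and the traceless part $\xi$ of $i\chi_-$. Since the masses are fixed, using $Y$ and
$N$ in an operator is just a choice of LECs. In the vacuum $Y=2(z-x)S$ and
$N=0$. If $\chi_+=2\chi+\delta$, then to first order in $\delta$
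\begin{equation}
\label{N}
N=2(z-x)\Big[-\delta_3+\delta_0\,\frac{1+S}{2}\Big],\qquad
\delta_0=\frac{2x\,\delta_{33}-z(\delta_{11}+\delta_{22})}{2x+z},
\end{equation}
where $\delta_3$ is the traceless part of the upper $2\times2$ block of $\delta$. The meson
matrix $\phi$ enters through $\delta\propto\{\phi,\{\phi,\chi\}\}$ and $i\chi_-\propto\{\phi,\chi\}$. Thus
$\zeta\propto\eta$, and $\xi$ is $\phi$ with each field multiplied by its squared mass, up to a
common factor. The following operators of order $p^4$ start with two fields:
\begin{align}
I_1&=\tr{\chi_+}\tr{u_\mu u^\mu}\propto(\partial\pi)^2+2|\partial K|^2+(\partial\eta)^2,&
I_2&=\tr{Yu_\mu u^\mu}\propto|\partial K|^2+\tfrac23(\partial\eta)^2,\nonumber\\
J_1&=\tr{\xi^2}\propto x^2\pi^2+2w^2|K|^2+M_\eta^4\eta^2,& J_2&=\zeta^2\propto\eta^2,\nonumber\\
J_3&=\tr{N}\propto-xz\,\pi^2+w(2x-z)|K|^2+xz\,\eta^2.
\end{align}
The determinant of the $\pi^2$ and $|K|^2$ coefficients in $J_1,J_3$ is
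$xw(2x^2+z^2)\neq0$. Hence there are linear combinations $J_\pi,J_K,J_\eta$ of the
$J_i$ that start with $\pi^2$, $|K|^2$ and $\eta^2$. An operator of too low an order is
always understood to be multiplied by a power of $\tr{\chi_+}$.

Centred Mandelstam variables are obtained by subtracting one third of the sum
of the squared external masses, so that $s+t+u=0$. For a function $f(s,t,u)$ we
define
\begin{equation}
f_t=f(t,u,s),\quad f_u=f(u,s,t),\quad \check f=f_t+f_u,\quad
\hat f=f_t-f_u,\quad \Sigma f=f+\check f .
\end{equation}
These obey $\check{\check f}=\Sigma f+f$, $\hat{\hat f}=\Sigma f-3f$ and
$\hat{\check f}=\check{\hat f}=-\hat f$. In particular $f\mapsto\check f$ is invertible. Even and odd
refer to $t\leftrightarrow u$, and $f^\pm$ are the even and odd parts of $f$.

\section{Meson-meson scattering}
\label{mm}

Let $\mathcal T(X_1,X_2,X_3,X_4)$ be the amplitude for four incoming mesons with
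flavour matrices $X_i$. The variables $s,t,u$ are centred and belong to the pairs
$(12),(13),(14)$. In terms of matrix units, $\pi^+=E_{12}$, $K^+=E_{13}$, $K^0=E_{23}$,
and antiparticles are the transposes. Further $\pi^0=\mathrm{diag}(1,-1,0)/\sqrt2$ and
$\eta=\mathrm{diag}(1,1,-2)/\sqrt6$. Isospin, charge conjugation and crossing leave seven
independent amplitudes \cite{ZN}:
\begin{align}
A&=\mathcal T(\pi^+,\pi^-,\pi^0,\pi^0),& B&=\mathcal T(\pi^+,\pi^-,K^+,K^-),&
D&=\mathcal T(K^0,\bar K^0,K^+,K^-),\nonumber\\
U&=\mathcal T(\pi^+,\pi^-,\eta,\eta),& V&=2\sqrt3\,\mathcal T(K^+,K^-,\pi^0,\eta),&
W&=\mathcal T(K^+,K^-,\eta,\eta),
\end{align}
and $E=\mathcal T(\eta,\eta,\eta,\eta)$. Here $A,U,V,W$ are even, $E$ is totally symmetric, and
$B,D$ have no symmetry. With $Z=A-4B^++3U$ we form
\begin{align}
r_1&=A-B^+-\hat B^-,\qquad r_2=\Sigma B^-,\qquad r_3=3U-3B^++\hat B^-,\nonumber\\
r_4&=\check A-2\check B^++\check D^++2\hat B^--\hat D^-,\nonumber\\
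r_5&=2V+Z-\check Z-4\hat B^-,\nonumber\\
r_6&=D^-+\check B^--\tfrac14\hat Z,\nonumber\\
r_7&=A-5B^+-4\hat B^-+4D^++3U-3W+V-2\check V,\nonumber\\
r_8&=9E+\Sigma\left(A-8B^++16D^++6U-8V-24W\right).
\label{r}
\end{align}

{\it For every $n\ge4$, a set of real polynomials with the symmetries above is
the contribution of $\mathcal L_{2n}$ for some choice of LECs if and only if the
polynomials have degree at most $n$ and}
\begin{equation}
\label{main}
\deg r_{1,2,3}\le n-1,\quad \deg r_{4,5,6}\le n-2,\quad
\deg r_7\le n-3,\quad \deg r_8\le n-4 .
\end{equation}
{\it For $n=2,3$ the same is true modulo terms of degree at most one.}

We first show that (\ref{main}) is necessary. The contribution consists of the
on-shell quartic vertex of $\mathcal L_{2n}$ and of mass and field renormalizations of
the lowest-order vertex. The latter have degree at most one. For $n\ge4$ they
are not restricted by (\ref{main}), because a totally symmetric polynomial has
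no linear term.

The quartic vertex is an $SU(3)_V$ covariant polynomial of total degree $n$ in
$\chi$ and the $p_i\cdot p_j$. On shell, $p_i^2$ can be replaced by the lowest-order mass
operator acting on $X_i$, which is covariant and linear in $\chi$. Every $p_i\cdot p_j$
then becomes half a centred variable plus mass operators. So the part of degree
$n-k$ in $s,t,u$ is covariant and of degree $k$ in $\chi$.

Polynomial invariants of matrices under conjugation are generated by traces of
products \cite{Procesi}. Inserting $\chi=x+(z-x)S$, this part is therefore a sum of
products of traces containing at most $k$ factors $S$. All such structures are
listed in Tab.~\ref{tab}. The last column shows that $r_{1,2,3}$ vanish on those with
no $S$, $r_{4,5,6}$ on those with at most one, $r_7$ on those with at most two and
$r_8$ on those with at most three. This gives (\ref{main}).

For the converse, note that the functions $B^+,\hat B^-,r_1,\dots,r_8$ determine the
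amplitudes. One finds in turn $B^-$, $A$, $U$, $D^-$, $D^+$, $V$, $W$, $E$ from
$r_2,r_1,r_3,r_6,r_4,r_5,r_7,r_8$. In Tab.~\ref{tab}:
\begin{itemize}
\item rows 1 and 2 produce arbitrary $\hat B^-$ and $B^+$;
\item rows 4 and 5 produce arbitrary $r_2$ and $r_1$, while row 3, with its $r_1$
cancelled by row 5, gives the arbitrary function $r_3=-2\check e$;
\item rows 7--9 produce arbitrary $r_4,r_6,r_5$;
\item rows 11 and 12 produce arbitrary $r_7$ and $r_8$.
\end{itemize}
Hence a term of degree $d$ allowed by (\ref{main}) is a sum of structures with at
most $n-d$ factors $S$.

Suppose $d\ge2$. Since $s^2,t^2,u^2$ span the quadratic forms, the coefficient
functions are sums of monomials divisible by one of these squares. For a
monomial divisible by $s^2$, replace $X_1,\dots,X_4$ by $u_\mu,u^\mu,u_\nu,u^\nu$, and similarly in
the other cases. Supply each remaining Mandelstam variable by two contracted
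covariant derivatives on the corresponding legs. Replace $S$ by $Y$ and add the
charge conjugate. This is an operator of order $p^{2n}$ whose vertex is a nonzero
multiple of the required term, plus terms of lower degree. Those satisfy
(\ref{main}) by the first part of the proof. Descending in $d$ leaves a
remainder of degree at most one, which completes the proof for $n=2,3$.

It remains to produce arbitrary linear and constant terms for $n\ge4$. The
operators below have order $p^8$ and start with four fields, so powers of
$\tr{\chi_+}$ only rescale their contribution. The linear terms are adjusted in the
following order, each step leaving the earlier ones unchanged.
\begin{enumerate}
\item $O_1=\tr{\chi_+}\tr{u_\mu u^\mu\xi^2}$ gives $B\propto(x^2+w^2)s+2xw\,u$ and fixes $B^-$.
\item $\tr{Yu_\mu\xi^2u^\mu}$ gives $B\propto s$ and $D\propto u$, and fixes $D^-$.
\item $\tr{\chi_+}\zeta\tr{u_\mu u^\mu\xi}$ gives $V\propto(x-w)s$ and fixes $V$.
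\item $I_1J_\pi$, $I_2J_\pi$, $I_2J_K$, $I_1J_\eta$, $I_2J_\eta$ fix $A$, $B^+$, $D^+$, $U$, $W$ in turn.
\end{enumerate}
Finally $\zeta\tr{\xi^3}$ fixes the constant in $V$. The six products of two of
$J_\pi,J_K,J_\eta$ shift the other six constants separately. This ends the proof.

Even, odd, totally symmetric and totally antisymmetric polynomials are counted
by the generating functions $1+y+y^2$, $y+y^2+y^3$, $1$ and $y^3$, each divided by
$(1-y^2)(1-y^3)$. Among the $r_i$, $r_6$ is odd, $r_2$ totally antisymmetric, $r_8$ totally
symmetric, and the others are even. The number of independent relations at
order $p^{2n}$, $n\ge4$, is thus the coefficient of $y^n$ in
\begin{equation}
\frac{6+10y+12y^2+8y^3+2y^4}{(1-y^2)(1-y^3)} .
\end{equation}
This gives 30, 36 and 44 relations at orders $p^8$, $p^{10}$ and $p^{12}$. At order $p^8$
the 70 polynomial coefficients therefore depend on exactly 40 combinations of
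LECs. At order $p^6$ there are 47 coefficients, as in \cite{ZN}. The quadratic and
cubic ones obey 22 relations, of which three appear in \cite{BJ}.

The combination $r_4$ is the equal-spacing rule for the $U$-spin triplet
$\pi^+\pi^+$, $\pi^+K^+$, $K^+K^+$. That these three scattering lengths share their LECs at
order $p^4$ was observed in \cite{COW}. As a check of (\ref{r}), the lowest-order
amplitudes, in units of $F_0^{-2}$, are
\begin{gather}
A=s+\tfrac x3,\quad B=\tfrac{x+w}6-\tfrac t2,\quad D=\tfrac w3-\tfrac t2,\quad U=\tfrac x3,\nonumber\\
V=\tfrac{3s}2+\tfrac{x-w}3,\quad W=\tfrac{3s}4+\tfrac{3w-x}6,\quad E=\tfrac{16w-7x}9 .
\end{gather}
They give constant $r_1,r_2,r_3$ and $r_4=\dots=r_8=0$, as they must.

\section{$\pi\pi$ and $\pi K$ scattering}
\label{pipiK}

The usual $\pi K$ amplitudes are given by $B(s,t,u)=T^+(t,s,u)-T^-(t,s,u)$. The
conditions on $r_3,\dots,r_8$ can always be met by choosing the other amplitudes.
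For $n\ge4$ the only relations in this sector are therefore
\begin{align}
0&\doteq T^-(s,t,u)+T^-(t,u,s)+T^-(u,s,t),\label{cyc}\\
A(s,t,u)&\doteq T^+(t,s,u)+T^-(s,t,u)+T^-(s,u,t),\label{AT}
\end{align}
where $\doteq$ means equality of the terms of degree $n$. They amount to
$\lfloor2n/3\rfloor+1$ conditions. For $n=3$ they give the three subthreshold relations of
\cite{BJ}.\footnote{In the notation of \cite{BJ} we obtain
$b_5=c^+_{30}+3c^-_{20}/(4\rho)$, where $3/\rho$ is printed. Our factor agrees with the
explicit expressions in \cite{KM}. The threshold relations of \cite{BJ} are not
affected.}

In the rest of this section the variables are not centred and $M_\pi=1$. At
order $p^8$, with $\omega=s-u$, the quartic terms are
\begin{gather}
A\doteq\alpha_1s^4+\alpha_2s^2(t-u)^2+\alpha_3(t-u)^4,\nonumber\\
T^+\doteq\beta_1t^4+\beta_2t^2\omega^2+\beta_3\omega^4,\qquad T^-\doteq\gamma_1\omega t^3+\gamma_2\omega^3t .
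\end{gather}
Eq.~(\ref{cyc}) is then empty, and (\ref{AT}) reads
\begin{equation}
\label{abc}
\alpha_1=\beta_1-\tfrac38\gamma_1-\tfrac{27}8\gamma_2,\quad
\alpha_2=\beta_2-\tfrac34\gamma_1+\tfrac94\gamma_2,\quad
\alpha_3=\beta_3+\tfrac18(\gamma_1+\gamma_2).
\end{equation}

The numerical tests in \cite{BJ} use 25 threshold parameters. These are $a^I_\ell$
and $b^I_\ell$ for $\ell\le2$ and $a^I_3$, eleven for $\pi\pi$ and fourteen for $\pi K$. We keep the
normalization of that paper. They obey twelve relations at order $p^6$. We now
show that exactly four remain at order $p^8$ and none beyond.

With $\tilde a_\ell=2a^0_\ell-5a^2_\ell$ and $\tilde b_\ell=2b^0_\ell-5b^2_\ell$, the five $\pi\pi$ relations of
\cite{BJ} state that cubic polynomials do not contribute to
\begin{align}
\Delta_1&=3\tilde a_0-\tilde b_0-27a^1_1+18b^1_1,&
\Delta_2&=3a^1_1+b^2_0-20(b^2_2-b^0_2-a^2_2+a^0_2),\nonumber\\
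\Delta_3&=b^0_0+5b^2_0+9a^1_1-90(a^0_2-b^0_2),&
\Delta_4&=3b^1_1-5\tilde a_2,\qquad \Delta_5=\tilde b_2-21a^1_3 .
\end{align}
Partial-wave projection of a basis of quartic terms gives
\begin{equation}
\label{quartic}
\begin{array}{lll}
A&\text{nonzero threshold parameters}&(\Delta_1,\dots,\Delta_5)\\[1mm]
s^4& 4a^0_0=b^0_0=96/\pi&\frac{24}\pi(-2,0,4,0,0)\\[1mm]
t^4+u^4& 4a^{0,2}_0=b^{0,2}_0=64/\pi&\frac{16}\pi(3,4,24,0,0)\\[1mm]
t^2u^2& 10a^{0,2}_2=5b^{0,2}_2=2b^1_1=16/(3\pi)&\frac{16}{5\pi}(15,0,15,5,-1).
\end{array}
\end{equation}
Two combinations survive, $\Delta_4+5\Delta_5$ and $(4\Delta_1-15\Delta_2+2\Delta_3-18\Delta_4)/3$:
\begin{align}
R_1&\equiv3b^1_1-5\tilde a_2+5\tilde b_2-105a^1_3=0,\label{R1}\\
R_2&\equiv4\tilde a_0-\tilde b_0-45a^1_1+6b^1_1+50\tilde a_2-20\tilde b_2=0 .\label{R2}
\end{align}
We also read off $\alpha_2+2\alpha_3=\pi\Delta_2/64$.

For $\pi K$ we expand around $s_0=(1+\rho)^2$,
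\begin{equation}
T^\pm=f^\pm(t)+2(s-s_0)\,g^\pm(t)+\dots,\qquad
f^\pm=\sum_\ell f^\pm_\ell t^\ell,\quad g^\pm=\sum_\ell g^\pm_\ell t^\ell ,
\end{equation}
where the superscripts now label $T^\pm$. Put $a^-=a^{1/2}-a^{3/2}$,
$a^+=a^{1/2}+2a^{3/2}$, and likewise for $b$. Using $t=-2q^2(1-\cos\theta)$ and
$s-s_0=s_0q^2/\rho+\dots$, projection gives for either sign
\begin{equation}
\label{proj}
c\,a_\ell=\kappa_\ell f_\ell,\qquad
c\Big(b_\ell+\frac{a_\ell}{2\rho}\Big)=2\kappa_\ell\Big(\frac{s_0}\rho g_\ell-(\ell+1)f_{\ell+1}\Big),
\end{equation}
with $c=8\pi(1+\rho)/3$ and $\kappa_{0,1,2,3}=1,\frac23,\frac8{15},\frac{16}{35}$. So the threshold parameters
are equivalent to $f_0,\dots,f_3$ and $g_0,g_1,g_2$. The functions $f$ and $g$ are $T$ and
$\partial T/\partial\omega$ on the line $\omega=4\rho+t$. On this line, let $\{\cdot\}_j$ be the coefficient of $t^j$.

At order $p^8$, $T^-=\omega p(t)+\omega^3r(t)$ with $\deg p\le3$ and $\deg r\le1$. Then
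$r=(\omega g^--f^-)/(2\omega^3)$ and $p=f^-/\omega-\omega^2r$. The condition $\{r\}_2=0$ becomes, by
(\ref{proj}),
\begin{align}
R_3\equiv{}&70\rho^3a^-_3+10\rho^3b^-_2-5\rho(\rho^2+5\rho+1)a^-_2-4\rho^2b^-_1\nonumber\\
&+(3\rho^2+7\rho+3)a^-_1+\rho b^-_0-\big(\rho+\tfrac32+\rho^{-1}\big)a^-_0=0 .\label{R3}
\end{align}
We also have $\gamma_2=\{r\}_1$, $\gamma_1=\{f^-/\omega\}_3-\gamma_2$ and $\beta_2+2\beta_3=\{g^+/(2\omega)\}_2$.
Inserting these in $\alpha_2+2\alpha_3$ from (\ref{abc}) gives the fourth relation,
\begin{equation}
\label{R4}
\frac{\pi\Delta_2}{32}=\Big\{\frac{g^+}\omega\Big\}_2-\Big\{\frac{f^-}\omega\Big\}_3
+3\Big\{\frac{\omega g^--f^-}{\omega^3}\Big\}_1 .
\end{equation}

There are no more. The threshold parameters determine $A$, by (\ref{quartic})
and the cubic case \cite{BJ}, and they determine $T^-$ through $p$ and $r$.
Eq.~(\ref{abc}) then fixes the $\beta_i$, and $f^+,g^+$ fix the rest of $T^+$. So all
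$9+9+6-3=21$ free coefficients are determined, which leaves $25-21=4$ relations.

From order $p^{10}$ on the quartic terms are free, so (\ref{R4}) is lost.
$A=s^5$ contributes to $R_2$ but not to $R_1$, and $A=st^2u^2$ contributes to $R_1$.
$T^-=\omega^3t^2$ contributes to $R_3$. It can be made to satisfy (\ref{cyc}) by adding a
multiple of $\omega t^4$, which none of the 25 parameters sees. In each case
(\ref{AT}) is met by choosing $T^+$. Thus no threshold relation among these
parameters survives.

For a numerical check we only need linear combinations of the entries in
Tab.~3 of \cite{BJ}, which rest on the dispersive analyses \cite{CGL,BDM}. For
$\rho=3.55$, $R_3$ is the combination of the first four $\pi K$ relations there with
coefficients $0.201$, $-7.70$, $6.58$, $32.9$. The results are in Tab.~\ref{num}. The
errors neglect correlations, and the loops of order $p^8$ are not included.
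In \cite{BJ}, $\Delta_4$ and $\Delta_5$ each miss by about two standard deviations. The
combination that is free of $p^8$ LECs agrees within one, as do $R_2$ and $R_3$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
&dispersive&through $p^4$&through $p^6$\\
\hline
$10^3R_1$&$2.5\pm0.7$&$1.3$&$1.9$\\
$R_2$&$0.137\pm0.054$&$0.072$&$0.110$\\
$R_3$&$-0.20\pm0.15$&$-0.05$&$-0.08$\\
\hline
\end{tabular}
\caption{\label{num}Dispersive values and three-flavour loop contributions for
three combinations that are free of tree-level LECs through order $p^8$.}
\end{table}

\section{$K_{\ell4}$}
\label{Kl4}

The axial matrix element in $K^+(p)\to\pi^+(p_1)\pi^-(p_2)\ell^+\nu$ is proportional to
$FP_\mu+GQ_\mu+RL_\mu$, with $P=p_1+p_2$, $Q=p_1-p_2$ and $L=p-P$. At lowest order
$F=G=M_K/(\sqrt2F_0)$. We take $s=P^2$, $t=(p-p_1)^2$, $u=(p-p_2)^2$ and define
\begin{equation}
\Omega=\big(F\,P\cdot L+G\,Q\cdot L\big)_{L^2=0}+\sqrt2M_KF_0\,B(s,u,t),
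\end{equation}
each term being written in its own centred variables. For $n\ge3$,
\begin{equation}
\label{Krel}
\deg\Omega\le n-1,\qquad \deg\Sigma\Omega^-\le n-2 .
\end{equation}

To derive this, apply a local axial transformation in the kaon direction to
the action of $\mathcal L_{2n}$. Keep the terms with three on-shell mesons and put
$L^2=0$. The axial vertex contracted with $L$ is then a sum of three terms:
\begin{itemize}
\item a multiple of the quartic vertex with one leg at $L^2=0$;
\item $M_K^2$ times the vertex of the pseudoscalar source;
\item a constant coming from the quadratic vertex.
\end{itemize}
The multiple does not depend on $n$, and the lowest order gives $-\sqrt2M_KF_0$.
Moving the fourth leg to $L^2=M_K^2$ at fixed centred variables costs another
term with an explicit factor $M_K^2$. Renormalization of the lowest-order vertex
affects only degrees zero and one. So, up to those degrees, $\Omega$ is $M_K^2$ times a
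polynomial of degree at most $n-1$. This is the first relation.

The leading part of that polynomial contains no masses. It is $SU(3)$
invariant, even under charge conjugation and symmetric in the three mesons.
The flavour tensors in rows 1 and 2 of Tab.~\ref{tab}, with each trace added to its
reverse, are invariant under the permutations that fix $s,t,u$. So the leading
part is symmetric in all four legs and has $r_2=0$. This is the second relation.

The first relation is the current-algebra Ward identity and gives $n+1$
conditions. For $n=3$, the $s^3$ term at $t=u$ is the relation
$\sqrt2f_s''=64\rho F_\pi c^+_{30}$ of \cite{BJ}, where $f_s''$ is the curvature of $F$ at
threshold and $c^+_{30}$ the coefficient of $t^3$ in $T^+$. The second relation cancels
all terms linear in the quark masses as well. It is first nontrivial at order
$p^8$.

The $f_s''$ relation failed in \cite{BJ}, with a residual $-0.50\pm0.15$ between
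data and loops. It is strongly broken at order $p^8$. In uncentred variables with
$M_\pi=1$, the operator $\tr{u_\mu u^\mu}\Box^2\tr{u_\nu u^\nu}$ gives $T^-=G=0$ and
\begin{equation}
A=\lambda s^2(s-2)^2,\quad T^+=\lambda t^2(t-2)(t-2\rho^2),\quad
F=2\sqrt2\rho F_\pi\lambda\,s^2(s-2).
\end{equation}
It adds $640\rho F_\pi\lambda$ to the left side and $-128(1+\rho^2)\rho F_\pi\lambda$ to the right side.
These have opposite signs, as do the two remainders found in \cite{BJ}.

With $F_\pi=0.662$ the residual corresponds to $\lambda=(-8.9\pm2.7)\times10^{-5}$. This is a
natural size, since $|\lambda|=1/(F_\pi^2\Lambda^6)$ for $\Lambda\approx0.76$~GeV. The same operator shifts
the two $\pi\pi$--$\pi K$ threshold relations of \cite{BJ} by
\begin{equation}
\frac{12(\rho^2-1)}{35\pi}\lambda=(-1.1\pm0.3)\times10^{-4},\qquad
-\frac{24\rho(\rho^2-1)}{5\pi}\lambda=(5.6\pm1.7)\times10^{-3}.
\end{equation}
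The residuals there are $(-1.2\pm0.6)\times10^{-4}$ and $(3\pm3)\times10^{-3}$. The pure $\pi K$
relations are unchanged, and the $\pi\pi$ relations move well within their errors.
One counterterm can thus absorb two of the reported discrepancies. This is not
a determination of $\lambda$, because loops of the same order are missing. Indeed,
\cite{CPS} attributes the observed curvature to rescattering beyond two loops.

\section{$\eta\to3\pi$}
\label{eta}

To first order in $m_u-m_d$ we write
$\mathcal T(\pi^+,\pi^-,\pi^0,\eta)=\epsilon M(s,t,u)$, with $\epsilon=\frac{\sqrt3}4(m_d-m_u)/(m_s-\hat m)$ and
centred variables. For $n\ge3$,
\begin{equation}
\label{etarel}
\deg\big(3M-\check Z+4\hat B^-\big)\le n-2 .
\end{equation}
There is no other relation among terms of degree two and higher.

The parts of degree $n$ and $n-1$ are at most linear in $\chi$, so they are given by
rows 1--6 of Tab.~\ref{tab}. Isospin breaking enters in two ways. The mass
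eigenstates become $\pi^0+\epsilon\eta$ and $\eta-\epsilon\pi^0$, which contributes $U-A$ to $M$. In
addition $S$ is replaced by $S-\frac2{\sqrt3}\epsilon\lambda_3$, with $\lambda_3=\mathrm{diag}(1,-1,0)$. Rows 3--6
with $\lambda_3$ in place of $S$, evaluated on $(\pi^+,\pi^-,\pi^0,\eta)$, equal $2/\sqrt3$ times
$\check e,-\hat o,e,h$. For rows 1--6 we thus obtain
\begin{equation}
3M=6e-2\Sigma e,\quad0,\quad-4\check e,\quad4\hat o,\quad0,\quad-8h .
\end{equation}
In every case this equals $\check Z-4\hat B^-$, which proves (\ref{etarel}).

For a degree $2\le d\le n-2$, use the four-$u_\mu$ operators of row 5 with $N$ in place
of $S$. By (\ref{N}), $N$ vanishes in the isospin-symmetric vacuum and is
proportional to $\epsilon\lambda_3$ at first order. These operators give $M$ an arbitrary even
leading term and change none of the isospin-symmetric amplitudes. This proves
completeness.

In degree $n$ we have $Z=r_1+r_3\doteq0$, so $3M\doteq-4\hat B^-$. For $n=3$ this gives the
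two cubic relations of \cite{BJ}. No relation for the quadratic terms was found
there. Eq.~(\ref{etarel}) fixes both of them at order $p^6$ in terms of $\pi\pi$,
$\pi K$ and $\pi\eta$ scattering. The $\eta\to3\pi^0$ amplitude $\Sigma M$ equals $\frac23\Sigma Z$ in its two
highest degrees.

\section{Form factors, masses and decay constants}
\label{FF}

We consider the three masses and three decay constants, the scalar form factors
\begin{equation}
\big(F^\pi_u,\ F^\pi_s,\ F^K_u,\ F^K_d,\ F^K_s,\ F^{K\pi}\big),
\end{equation}
and the vector form factors $(F_V^\pi,F_V^{K^+},F_V^{K^0},f_+)$. Here $F^P_q=\langle P|\bar qq|P\rangle$ with
$P=\pi^0,K^0$, and $F^{K\pi}=\langle\pi^-|\bar su|K^0\rangle$. The exact Ward identities fix the
electromagnetic form factors at $t=0$ and express the $K_{\ell3}$ form factor $f_0$, hence
also $f_+(0)$, through $F^{K\pi}$. For $n\ge4$ the following are all the other relations.
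The form factors have degree at most $n-1$, and the coefficients of $t^{n-1}$ obey
\begin{equation}
\label{top}
F^\pi_s=F^K_u,\quad F^\pi_u=F^K_d=F^K_s=F^\pi_s+F^{K\pi},\quad
F_V^\pi=F_V^{K^+}=f_+,\quad F_V^{K^0}=0 .
\end{equation}
The coefficients of $t^{n-2}$ obey
\begin{equation}
\label{sirlin}
F^\pi_u-F^\pi_s-F^K_u+F^K_s=2F^{K\pi},\qquad F_V^\pi+F_V^{K^+}+2F_V^{K^0}=2f_+ ,
\end{equation}
and at $t=0$
\begin{equation}
\label{euler}
nM_P^2=\sum_qm_qF^P_q(0),\qquad P=\pi,K .
\end{equation}
Eqs.~(\ref{sirlin}) are Sirlin's relation \cite{Sirlin} and its scalar analogue
\cite{BD}. Eq.~(\ref{euler}) follows from the Feynman--Hellmann and Euler theorems
as in \cite{BJ}, where (\ref{top}) also appears for $n=3$. The new statement is that
the list is complete. In particular, the further relation at $t=0$ and the two
relations with decay constants in \cite{BJ} do not extend beyond order $p^6$.

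As in Sect.~\ref{mm}, the coefficient of $t^{n-1-k}$ contains at most $k$ factors $S$.
With a scalar source $\sigma$ and a vector source $v$, the structures contribute
\begin{equation}
\begin{array}{c|ll|ll}
k&\text{scalar}&&\text{vector}&\\ \hline
0&\tr\sigma\tr{X_1X_2}&(1,1,1,1,1,0)&\tr{v[X_1,X_2]}&(1,1,0,1)\\
&\tr{\sigma\{X_1,X_2\}}&(1,0,0,1,1,1)&&\\ \hline
1&\trS\sigma\tr{X_1X_2}&(0,1,0,0,1,0)&\trS{\{v,[X_1,X_2]\}}&(0,\frac23,\frac23,1)\\
&\tr\sigma\trS{\{X_1,X_2\}}&(0,0,1,1,1,0)&\trS{X_2vX_1-X_1vX_2}&(0,\frac23,-\frac13,0)\\
&\trS{X_1\sigma X_2+X_2\sigma X_1}&(0,0,0,1,0,0)&&\\
&\trS{\{\sigma,\{X_1,X_2\}\}}&(0,0,0,0,2,1)&&\\ \hline
2&\trS\sigma\trS{\{X_1,X_2\}}&(0,0,0,0,1,0)&\trS v\trS{[X_1,X_2]}&(0,\frac13,\frac13,0)
\end{array}
\end{equation}
The other structures with $k\le1$ vanish for these states. The entries with
$k=0$ span the solutions of (\ref{top}), those with $k\le1$ span the solutions of
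(\ref{sirlin}), and those with $k\le2$ span everything.

All allowed values are reached by the following steps. None disturbs the
quantities fixed before it.
\begin{enumerate}
\item Scalar coefficients of $t^j$, $j\ge2$, in descending order: replace
$\sigma,X_1,X_2,S$ by $(\nabla^2)^{j-1}\chi_+,u_\mu,u^\mu,Y$.
\item Decay constants: $I_1$, $I_2$, $\tr{\chi_+u_\mu}\tr{\chi_+u^\mu}$. Then masses: $J_1$,
$\tr{Y\xi^2}$, $J_2$. In each triple the second operator does not affect the pion and
the third affects only the $\eta$.
\item Value and slope of $F^{K\pi}$: the operators $\tr{\nabla_\mu\chi_+\{u^\mu,\xi\}}$ and
$\tr{[\chi_+,\nabla_\mu\chi_+][u^\mu,\xi]}$ give the independent polynomials
$w(t-w+x)\pm x(t+w-x)$.
\item The $\pi$ and $K$ slopes for a source $\sigma\propto\chi$: $\partial_\mu\tr{\chi_+}\tr{u^\mu\xi}$ and
$\partial_\mu\tr{\chi_+}\tr{Y\{u^\mu,\xi\}}$. The two values at $t=0$ for this source are given by
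(\ref{euler}).
\item Three diagonal slopes and three values remain. They are the couplings of
$\delta_0$ to $\pi$ and $K$ and of $\delta_3$ to $K$. By (\ref{N}), $N$ responds to exactly
these sources. The slopes are fixed by $J_3I_1$, $J_3I_2$, $\tr{Nu_\mu u^\mu}$, and then the
values by $J_3J_1$, $J_3^2$, $\tr{N\xi^2}$.
\item Vector coefficients of $t^j$, $j\ge1$: replace $v,X_1,X_2,S$ by
$i(\nabla^2)^{j-1}f_+^{\mu\nu},u_\mu,u_\nu,Y$. These vertices are transverse and do not change $f_0$.
\end{enumerate}
The operators in steps 2--5 have order at most $p^8$, so they are available for
all $n\ge4$.

\section{Form factors, $\pi\pi$ and $\pi K$ scattering}
\label{mixed}

At order $p^6$ two relations connect the scalar form factors to $\pi\pi$ and $\pi K$
scattering \cite{BJ}. For $n\ge4$ no relation connects these amplitudes to any
quantity of Sect.~\ref{FF}.

Operators with four factors $u_\mu$ or $\xi$ do not affect those quantities. Such
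operators produce all allowed terms of degree two and higher. They also
produce the linear terms in $B^-,A,B^+$, through $O_1$, $I_1J_1$, $I_2J_1$, and one
combination of the two constants, through $J_1^2$. For the other constant take
\begin{equation}
O_2=\tr{N\xi^2}+c_1\tr{N^2}+c_2J_3J_1+c_3J_3^2 .
\end{equation}
It has no derivatives and does not contribute to masses, decay constants or
$F^{K\pi}$. Choose $c_1$ to cancel the coupling of $\delta_3$ to kaons. By (\ref{N}), the
isoscalar part of $N$ enters $O_2$ as
\begin{equation}
J_3\,\Theta+c_3'J_3^2,\qquad
\Theta=\tfrac14\trS{\xi^2}+\big(c_2+\tfrac14\big)J_1,\qquad c_3'=c_3+\tfrac38c_1 .
\end{equation}
Its coupling to the source vanishes if $\Theta+2c_3'J_3$ has no $\pi^2$ and no $|K|^2$
term. This can be arranged because $J_1$ and $J_3$ are independent on those terms.
It requires $c_3'\ne0$, since $\trS{\xi^2}$ contains $|K|^2$ but not $\pi^2$. The $\pi^4$ and
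$\pi^2|K|^2$ terms of $O_2$ are then those of $-c_3'J_3^2$. They are not proportional to
those of $J_1^2$, so both constants are free.

\section{Conclusions}

We have determined all LEC-independent relations at every order from $p^8$ on
for two sets of observables. One is meson-meson scattering in all channels,
where the answer is (\ref{main}). The other consists of $\pi\pi$ and $\pi K$ scattering
together with the masses, the decay constants and the scalar and vector form
factors, where it is (\ref{cyc}), (\ref{AT}), (\ref{top})--(\ref{euler}) and the Ward
identities. Already at order $p^6$ the method adds nineteen scattering relations
and two for $\eta\to3\pi$ to those of \cite{BJ}.

Four $\pi\pi$ and $\pi K$ threshold relations are free of tree-level LECs through
order $p^8$. The three that we compared with published numbers hold within
errors. The $K_{\ell4}$ relation that failed at order $p^6$ is not protected at the next
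order, and its failure has the size expected of one $p^8$ counterterm.

We do not claim completeness for $K_{\ell4}$, for the constant and linear terms in
$\eta\to3\pi$, or for relations linking the scalar form factors to the $KK$ and $\eta$
channels. A full test at order $p^8$ also needs the loop contributions, which
have not been calculated here.

\appendix
\section{Flavour structures}

Since $S$ has rank one, $\tr{SXSX'}=\trS X\trS{X'}$. A structure with $k$ factors $S$ is
therefore a product of $k$ chains $\trS{X\cdots X}$ and of ordinary traces, each of the
latter containing at least two $X_i$. Distributing four legs in all possible
ways gives Tab.~\ref{tab}.

The coefficient functions are restricted by Bose symmetry and by charge
conjugation, which reverses all traces. Cyclicity makes the function in row 1
even, and the symmetry of $\tr{X_3X_4}$ does the same in rows 2, 5 and 10. In rows 7,
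8 and 11, exchanging $X_3$ and $X_4$ exchanges $t$ and $u$, which ties anticommutators
to even and commutators to odd functions. In row 11 the symmetry in $X_1,X_2$
allows only the even case. Charge conjugation removes the antisymmetric
partners of rows 6 and 9.

The entries follow by multiplying matrix units. For example, in rows 3 and 4
the only chain contributing to $B$ is $\trS{X_4X_1X_2X_3}=1$. Its coefficient is $e_t$ or
$o_t$, whose even and odd parts are the listed $B^\pm$.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|p{5.1cm}|p{2.6cm}|}
\hline
row&$k$&structure (number of terms)&nonzero amplitudes&nonzero $r_i$\\
\hline
1&0&$\tr{X_1X_3X_2X_4}\,e$ (6)&
$A=\check e-e$, $B^+=D^+=\check e/2$, $B^-=D^-=\hat e/2$, $U=\Sigma e/3$, $V=\check e-2e$,
$W=(5\check e-4e)/6$, $E=\Sigma e$&none\\
2&0&$\tr{X_1X_2}\tr{X_3X_4}\,e$ (3)&$A=B^+=D^+=U=W=e$, $E=\Sigma e$&none\\
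\hline
3&1&$\trS{X_1X_3X_2X_4}\,e$ (24)&
$2B^+=D^+=\check e$, $2B^-=D^-=\hat e$, $V=\check e-4e$, $W=(13\check e-8e)/6$, $E=32\Sigma e/9$&
$r_1=e-\check e$, $r_3=-\Sigma e$\\
4&1&$\trS{X_1X_3X_2X_4}\,o$ (24)&
$2B^+=-D^+=V=-2W=\hat o$, $2B^-=-D^-=\check o$&$r_2=\Sigma o$, $r_3=-2\hat o$\\
5&1&$\trS{\{X_1,X_2\}}\tr{X_3X_4}\,e$ (6)&
$B^+=e$, $D^+=2e$, $U=4e/3$, $W=7e/3$, $E=8\Sigma e/3$&$r_1=-e$, $r_3=e$\\
6&1&$\trS{X_1}\tr{X_2\{X_3,X_4\}}\,h$ (4)&
$U=-4h/3$, $V=-2h$, $W=2h/3$, $E=8h/3$&$r_3=-4h$\\
\hline
7&2&$\trS{\{X_1,X_2\}}\trS{\{X_3,X_4\}}\,e$ (3)&$D^+=e$, $W=4e/3$, $E=16\Sigma e/9$&$r_4=\check e$\\
8&2&$\trS{[X_1,X_2]}\trS{[X_3,X_4]}\,o$ (3)&$D^-=o$&$r_4=-\hat o$, $r_6=o$\\
9&2&$\trS{X_1}\trS{X_3X_2X_4}\,e$ (24)&$V=-2e$, $W=(4\check e-2e)/3$, $E=32\Sigma e/9$&$r_5=-4e$\\
10&2&$\trS{X_1}\trS{X_2}\tr{X_3X_4}\,e$ (6)&$U=W=2e/3$, $E=4\Sigma e/3$&
$r_5=2(e-\check e)$, $r_6=-\hat e/2$\\
\hline
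11&3&$\trS{X_1}\trS{X_2}\trS{\{X_3,X_4\}}\,e$ (6)&$W=2e/3$, $E=16\Sigma e/9$&$r_7=-2e$\\
\hline
12&4&$\trS{X_1}\trS{X_2}\trS{X_3}\trS{X_4}\,h$ (1)&$E=4h/9$&$r_8=4h$\\
\hline
\end{tabular}
\caption{\label{tab}All four-meson structures with $k$ factors $S$. Each is summed
over the distinct terms obtained by permuting flavours and momenta together.
The polynomials $e$, $o$ and $h$ in $(s,t,u)$ are even, odd and totally symmetric.}
\end{table}

\begin{thebibliography}{99}
\bibitem{GL} J.~Gasser and H.~Leutwyler, Nucl. Phys. B {\bf250} (1985) 465.
\bibitem{BCE} J.~Bijnens, G.~Colangelo and G.~Ecker, JHEP {\bf02} (1999) 020
[hep-ph/9902437].
\bibitem{BHW} J.~Bijnens, N.~Hermansson-Truedsson and S.~Wang, JHEP {\bf01} (2019)
102 [arXiv:1810.06834].
\bibitem{threeloop} J.~Bijnens and N.~Hermansson-Truedsson, arXiv:1710.01901;
{\it Vector and Scalar Two-point Functions at Three Loops in Chiral Perturbation
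Theory}, arXiv:2612.16333.
\bibitem{BJ} J.~Bijnens and I.~Jemos, {\it Relations at Order $p^6$ in Chiral
Perturbation Theory}, arXiv:0906.3118.
\bibitem{KM} K.~Kampf and B.~Moussallam, Eur. Phys. J. C {\bf47} (2006) 723
[hep-ph/0604125].
\bibitem{soft} L.~Dai, I.~Low, T.~Mehen and A.~Mohapatra, arXiv:2009.01819;
I.~Low, J.~Shu, M.-L.~Xiao and Y.-H.~Zheng, arXiv:2209.00198.
\bibitem{ZN} M.~Zdr\'ahal and J.~Novotn\'y, arXiv:0806.4529.
\bibitem{flavour} Y.~Grossman and D.~J.~Robinson, arXiv:1211.3361; S.~Hassan,
arXiv:2202.07803. For sum rules from operator counting see J.~Chakrabortty,
S.~Chakraborty and S.~Karmakar, arXiv:2608.11118.
\bibitem{Procesi} C.~Procesi, Adv. Math. {\bf19} (1976) 306.
\bibitem{COW} J.-W.~Chen, D.~O'Connell and A.~Walker-Loud, hep-lat/0611003.
\bibitem{CGL} G.~Colangelo, J.~Gasser and H.~Leutwyler, Nucl. Phys. B {\bf603}
(2001) 125 [hep-ph/0103088].
\bibitem{BDM} P.~B\"uttiker, S.~Descotes-Genon and B.~Moussallam, Eur. Phys. J. C
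{\bf33} (2004) 409 [hep-ph/0310283].
\bibitem{CPS} G.~Colangelo, E.~Passemar and P.~Stoffer, arXiv:1501.05627.
\bibitem{Sirlin} A.~Sirlin, Phys. Rev. Lett. {\bf43} (1979) 904.
\bibitem{BD} J.~Bijnens and P.~Dhonte, JHEP {\bf10} (2003) 061 [hep-ph/0307044].
\end{thebibliography}
\end{document}
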